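# A counterexample to the Richter–Thomassen conjecture on crossing-critical graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richter and Thomassen conjectured in 1993 that every graph $G$ has an edge whose deletion lowers the crossing number by at most $O(\sqrt{\operatorname{cr}(G)})$. Equivalently, every $k$-crossing-critical graph should have crossing number at most $k+O(\sqrt k)$. We disprove this, and we show that even the bound $k+o(k)$ is false. We construct explicit periodic graphs of bounded degree in which deleting any one edge lowers the crossing number by a fixed positive fraction.

## 1. Introduction

A graph $G$ is *$k$-crossing-critical* if $\operatorname{cr}(G)\ge k$ and $\operatorname{cr}(G-e)<k$ for every edge $e$. Let $g(k)$ be the largest crossing number of such a graph.

Richter and Thomassen [11] proved that $g(k)\le\frac52k+16$. They conjectured [11, Section 3] that, for an absolute constant $c$, every graph $G$ with at least one edge has an edge $e$ with
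$$\operatorname{cr}(G-e)\ge \operatorname{cr}(G)-c\sqrt{\operatorname{cr}(G)}.$$
Equivalently, $g(k)\le k+O(\sqrt k)$. Both formulations are discussed in [2].

### Previous results

Salazar [12] proved the upper bound $2k+35$ for graphs of minimum degree at least four. Barát and Tóth [2] proved $g(k)\le 2k+O(\sqrt k)$. The best upper bound is
$$g(k)\le \tfrac32k+O(1),$$
obtained in 2026 by Choi, Gauci, Hliněný, Masařík and Wesolek [5]. The effect of edge deletion was also studied for dense graphs by Fox and Tóth [9] and by Černý, Kynčl and Tóth [3], and for sparse graphs by Balogh, Leaños and Salazar [1].

The best lower bound has remained $g(k)\ge k+\Omega(\sqrt k)$ for infinitely many $k$. It is given, for example, by the graphs $K_{3,n}$; see [11, 2, 5].

### New results

**Theorem 1.** *For every sufficiently large integer $k$ there is a simple, 2-connected, $k$-crossing-critical graph $G$ with*
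$$\operatorname{cr}(G)\ge\Bigl(1+\frac1{40000}\Bigr)k .$$
*The maximum degree of these graphs is bounded by an absolute constant. In particular, the Richter–Thomassen conjecture is false.*

Together with the known upper bounds, this gives $g(k)-k=\Theta(k)$. Theorem 1 follows from an exact computation.

**Theorem 2.** *There is a multigraph $H$ on 17 vertices, with two terminals $s,t$, that has the following property. For $n\ge3$, let $G_n$ consist of $n$ copies of $H$ arranged cyclically, with the terminal $t$ of each copy identified with the terminal $s$ of the next. Then*
$$\operatorname{cr}(G_n)=39103\,n,$$
*whereas every edge $e$ of $G_n$ satisfies*
$$\operatorname{cr}(G_n-e)\le 39102\,(n-1)+10^9 .$$

The proof can be checked by hand. Its only finite computation is a table of distances in a graph with nine vertices.

### Method

We use the cutting and rerouting method that Dvořák and Mohar [8] developed to prove that the limit crossing number of a periodic graph is computable. Their work builds on the tiles of Pinontoan and Richter [10]. Two principles from [8] are relevant here.

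1. The edges of a cut in a tile can be routed together along one curve, and reconnecting them at the ends costs only a constant.
2. A piece of a drawing can be closed up along edge-disjoint paths through the other tiles. The resulting crossings can be controlled by giving different weights to crossings between different classes of edges.

Our tile is an acyclic union of $w$ edge-disjoint $s$–$t$ paths, so every edge lies in an $s$–$t$ cut of size $w$. After any edge is deleted, the first principle lets us close the cycle of tiles with a bundle of only $w-1$ edges.

Each tile has a special edge, its *belt*, which must cross either this bundle or the tile itself. One would expect the belt to pass through its own minimum cut at cost $w-1$, and then deleting an edge would gain nothing. We prevent this by forcing some of the $w$ paths to cross themselves. After shortcutting at these crossings, the drawing of the tile contains $w$ curves from $s$ to $t$ that do not use the belt, and the belt must cross all of them. Deleting one edge therefore saves one crossing in almost every tile. The second principle turns this picture into a lower bound valid for all drawings.

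Using large multiplicities to force the shape of a drawing is a standard device; see [6, 7]. Rerouting a two-terminal piece along a minimum cut also appears in [5, Section 4.2]. Minimum cuts of planarized drawings were studied by Chimani, Gutwenger and Mutzel [4].

### Conventions

Drawings are on the sphere. Edges are piecewise smooth simple arcs that contain no vertex in their interiors. Their interiors meet in finitely many proper crossings, and no three edges pass through one crossing.

We represent a class of parallel edges by a single edge $e$ whose *weight* $\omega(e)$ is the size of the class. A crossing of $e$ and $f$ has *cost* $\omega(e)\omega(f)$. The cost of a drawing is the sum of the costs of its crossings.

The crossing number of a multigraph equals the minimum cost of a drawing of the corresponding weighted graph. For one inequality, draw parallel edges side by side. For the other, take a drawing of the multigraph and keep one edge from each parallel class, chosen independently and uniformly at random. The expected cost is at most the original number of crossings.

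Deleting an edge always means deleting a single edge of the multigraph.

## 2. The tile

Put $M=300$. Throughout, $j$ ranges over $\{1,2\}$. The vertices of $H$, in a linear order that we use later, are
$$s,\ y,\ a_1,\ a_2,\ x,\ b_1,\ b_2,\ c_1,\ c_2,\ u_1,\ u_2,\ d_1,\ d_2,\ z,\ p_1,\ p_2,\ t. \tag{1}$$
The multigraph $H$ is the edge-disjoint union of the following $s$–$t$ paths, called *strands*. Types 1–6 are taken for both values of $j$.

| Type | Strand | Number of copies |
|---|---|---|
| 1 | $s\,b_j\,c_j\,d_j\,p_j\,t$ | $3M$ |
| 2 | $s\,y\,a_j\,c_j\,d_j\,p_j\,t$ | $3M$ |
| 3 | $s\,y\,a_j\,c_j\,d_j\,z\,p_j\,t$ | $M$ |
| 4 | $s\,y\,z\,p_j\,t$ | $3M$ |
| 5 | $s\,y\,a_j\,x\,t$ | $4$ |
| 6 | $s\,y\,a_j\,x\,b_j\,u_j\,d_j\,z\,p_j\,t$ | $2$ |
| 7 | $s\,y\,a_2\,x\,b_1\,u_1\,u_2\,d_2\,z\,p_2\,t$ | $1$ |

Thus $\omega(e)$ is the number of strands that use $e$. The number of strands is
$$w=20M+13=6013 .$$
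The number of edges of $H$, counted with multiplicity, is $m=104M+78=31278$. Every strand is increasing in the order (1).

### The frame

The edges used by strands of types 1–4 form the *frame* $K$, shown below with names for its regions.

```
                 O1
     b1-----c1------d1------p1
    /       |        \  C1 /  \
   /   A1   a1   B1   \   /    \
  /         |          \ /      \
 s----------y-----------z    F   t
  \         |          / \      /
   \   A2   a2   B2   /   \    /
    \       |        /  C2 \  /
     b2-----c2------d2------p2
                 O2
```

The outer cycle $s\,b_1c_1d_1p_1\,t\,p_2d_2c_2b_2\,s$ is the *rim*. Let $K^+$ be $K$ with an auxiliary edge $st$, drawn in the outer face. This edge splits the outer face into $O_1$ and $O_2$.

Suppressing the vertices $a_j,b_j,t$ turns $K$ into a Halin graph: a plane tree with no vertex of degree two, together with the cycle through its leaves. Halin graphs are 3-connected. By Whitney's theorem, $K$ therefore has a unique embedding in the sphere up to homeomorphism. Only the face bounded by the rim contains both $s$ and $t$, so the embedding of $K^+$ is unique too.

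For a frame edge $f$, define its *length* $\ell(f)$ by requiring that exactly $M\ell(f)$ strands of types 1–4 use $f$. Put $\ell(st)=20$. The following table describes the dual of $K^+$ with these lengths.

| Edge | Incident faces | Length |
|---|---|---|
| $sb_j,\ b_jc_j$ | $O_j,\ A_j$ | 3 |
| $c_jd_j$ | $O_j,\ B_j$ | 7 |
| $d_jp_j$ | $O_j,\ C_j$ | 6 |
| $p_jt$ | $O_j,\ F$ | 10 |
| $ya_j,\ a_jc_j$ | $A_j,\ B_j$ | 4 |
| $d_jz$ | $B_j,\ C_j$ | 1 |
| $zp_j$ | $C_j,\ F$ | 4 |
| $sy$ | $A_1,\ A_2$ | 14 |
| $yz$ | $B_1,\ B_2$ | 6 |
| $st$ | $O_1,\ O_2$ | 20 |

Every frame edge satisfies $\omega(f)\ge M\ell(f)\ge M$. We will also use the exact values
$$\omega(a_jc_j)=4M,\qquad \omega(d_jz)=M+j+1,\qquad \omega(zp_j)=4M+j+1. \tag{2}$$

### The light edges

The remaining edges of $H$ are *light*. There are three kinds.

- The five *spokes* $xa_1,\ xa_2,\ xb_1,\ xb_2,\ xt$ have weights $6,7,3,2,8$, respectively.
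- The four *anchors* $u_1b_1,\ u_1d_1,\ u_2b_2,\ u_2d_2$ have weights $3,2,2,3$, respectively.
- The *belt* $u_1u_2$ has weight $1$.

We call the copies $H_1,\dots,H_n$ of $H$ in $G_n$ its *tiles*. Their terminals are $s_i$ and $t_i=s_{i+1}$, with indices modulo $n$.

## 3. The upper bounds

Extend the embedding of $K^+$ as follows.

- Put $u_j$ in $O_j$ and draw its two anchors without crossings.
- Put $x$ in $F$ and draw $xt$ without crossings.
- Draw $xa_j$ through $F,C_j,B_j$, crossing $zp_j$ and $d_jz$.
- Draw $xb_j$ through $F,C_j,B_j,A_j$, crossing $zp_j$, $d_jz$ and $a_jc_j$.

On both $zp_j$ and $d_jz$, place the crossing with $xa_j$ closer to $z$ than the crossing with $xb_j$. Then the spokes can be drawn so that no two of them cross.

Now erase $st$. We obtain a drawing $\mathcal D_0$ of $H-u_1u_2$ in which $s,u_1,t,u_2$ lie on the outer face in this cyclic order. The weights of $xa_j$ and $xb_j$ sum to $9$ for each $j$. By (2), the cost of $\mathcal D_0$ is
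$$h=9(5M+4)+9(5M+6)+(3+2)\cdot4M=110M+90=33090. \tag{3}$$
Put
$$N=h+w=130M+103=39103 .$$

**Lemma 3.** $\operatorname{cr}(G_n)\le Nn$.

*Proof.* Add the belt to $\mathcal D_0$ by passing close to $t$ and crossing $p_1t$, $xt$ and $p_2t$. These edges have total weight $w$. We get a drawing of $H$ of cost $h+w$ with $s$ and $t$ on the outer face. Arrange $n$ copies of it in a cycle. ∎

**Lemma 4.** *Every edge $e$ of $G_n$ satisfies $\operatorname{cr}(G_n-e)\le (N-1)(n-1)+m^2$.*

*Proof.* We may assume that $e$ lies in $H_1$. Let $U$ be the initial segment of (1), in $H_1$, that ends at the earlier endpoint of $e$. Let $U'=V(H_1)\setminus U$. Then $s_1\in U$ and $t_1\in U'$. Every strand is increasing, so it has exactly one edge between $U$ and $U'$. Hence $H_1-e$ has exactly $w-1$ edges between these sets, counted with multiplicity.

Place $\mathcal D_0$ in a rectangle, with $s$ at the midpoint of the left side, $t$ at the midpoint of the right side, and everything else in the interior. Join $u_1$ to the midpoint of the top side, and $u_2$ to the midpoint of the bottom side, by uncrossed arcs.

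Put $n-1$ such rectangles side by side and identify the top and bottom of the resulting strip. The two arcs in each rectangle join up to form a belt. This gives a drawing of $H_2\cup\dots\cup H_n$ on a cylinder, of cost $h(n-1)$. The seam runs from one boundary circle to the other. It crosses each of the $n-1$ belts once and meets nothing else.

Cap both ends of the cylinder with discs. The vertex $s_2=t_1$ lies on the boundary of one disc; put the other vertices of $U'$ inside this disc. The vertex $t_n=s_1$ lies on the boundary of the other disc; put the other vertices of $U$ inside that one. Route the $w-1$ edges between $U$ and $U'$ side by side along the seam. This creates $(w-1)(n-1)$ crossings.

Complete the drawing of $H_1-e$ inside the discs by straight segments in general position, bending parallel edges slightly. Each disc contains at most $\binom m2$ crossings. The total is at most $(h+w-1)(n-1)+m^2$. ∎

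Since $m^2<10^9$, it remains to prove that $\operatorname{cr}(G_n)\ge Nn$.

## 4. Inserting the light edges into one frame

Let $J$ be a drawn graph that contains the frame $K$. We say that the spokes and anchors of $H$ are *standard with respect to $J$* if their crossings with $J$ are exactly the following.

- The anchors and $xt$ cross no edge of $J$.
- The spoke $xa_j$ crosses $zp_j$ and $d_jz$, once each.
- The spoke $xb_j$ crosses $zp_j$, $d_jz$ and one of $ya_j,\ a_jc_j$, once each.

There is no condition on the belt, or on crossings between light edges.

**Lemma 5.** *Consider a drawing of $H+st$ in which no two edges of $K^+$ cross. Let $L$ be the sum of $\omega(e)\ell(f)$ over all crossings between a light edge $e$ and an edge $f$ of $K^+$. Then $L\ge130$. If $L=130$, the spokes and anchors are standard with respect to $K^+$.*

*Proof.* The embedding of $K^+$ is the one in Section 2. For faces $X,Y$, let $\delta(X,Y)$ be their distance in the dual graph with lengths $\ell$. For a vertex $v$, let $\delta(X,v)$ be the minimum of $\delta(X,Y)$ over the faces $Y$ incident with $v$. The relevant incident faces are:

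- $A_j,B_j$ for $a_j$;
- $O_j,A_j$ for $b_j$;
- $O_j,B_j,C_j$ for $d_j$;
- $O_1,O_2,F$ for $t$.

Define
$$\Phi(X)=6\delta(X,a_1)+7\delta(X,a_2)+3\delta(X,b_1)+2\delta(X,b_2)+8\delta(X,t),$$
$$\Psi_j(X)=2\delta(X,b_j)+2\delta(X,d_j)-\delta(X,O_j).$$
The dual graph gives the following values. A row with index 2 is obtained by reversing the corresponding row with index 1.

| $X$ | $O_1$ | $A_1$ | $B_1$ | $C_1$ | $F$ | $C_2$ | $B_2$ | $A_2$ | $O_2$ |
|---|---|---|---|---|---|---|---|---|---|
| $\delta(X,a_1)$ | 3 | 0 | 0 | 1 | 5 | 7 | 6 | 10 | 13 |
| $\delta(X,b_1)$ | 0 | 0 | 4 | 5 | 9 | 11 | 10 | 14 | 17 |
| $\delta(X,d_1)$ | 0 | 3 | 0 | 0 | 4 | 7 | 6 | 10 | 13 |
| $\delta(X,t)$ | 0 | 3 | 5 | 4 | 0 | 4 | 5 | 3 | 0 |
| $\delta(X,O_1)$ | 0 | 3 | 7 | 6 | 10 | 14 | 13 | 17 | 20 |
| $\Phi(X)$ | 143 | 122 | 114 | 124 | **110** | 124 | 114 | 126 | 150 |
| $\Psi_1(X)$ | **0** | 3 | 1 | 4 | 16 | 22 | 19 | 31 | 40 |

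Suppose that $x$ lies in the face $X$ and that $u_j$ lies in the face $Y_j$. The spokes contribute at least $\Phi(X)\ge110$ to $L$. Every anchor has weight at least $2$. By the triangle inequality, the anchors and the belt together contribute at least
$$\sum_{j=1}^2\bigl(2\delta(Y_j,b_j)+2\delta(Y_j,d_j)\bigr)+\delta(Y_1,Y_2)\ \ge\ \Psi_1(Y_1)+\Psi_2(Y_2)+\delta(O_1,O_2)\ \ge\ 20 .$$
Hence $L\ge130$.

Suppose that $L=130$. Then $X=F$, $Y_j=O_j$, and every light edge follows a shortest dual walk. In particular, the anchors and $xt$ cross no edge of $K^+$.

The walk of $xa_j$ starts at $F$ and has length $5$. The only possibility is $F,C_j,B_j$. The walk of $xb_j$ starts at $F$ and has length $9$. The only possibility is $F,C_j,B_j,A_j$. These walks give exactly the standard crossings. ∎

## 5. The lower bound

Fix an arbitrary drawing of the weighted graph $G_n$. From now on, a *frame edge* is an edge of the frame of any tile.

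Call a tile *good* if both of the following hold:

1. none of its frame edges crosses a frame edge;
2. its spokes and anchors are standard with respect to the union of all $n$ frames.

Otherwise the tile is *bad*. In a good tile, the anchors cross no frame edge, and the spokes cross no frame edge of another tile.

The anchors and belts of good tiles are *inactive*. All other edges of $G_n$ are *active*. The *ring* of a tile is its 5-cycle
$$\Gamma=u_1\,u_2\,d_2\,z\,d_1\,u_1 .$$
It consists of the belt, two anchors, and the frame edges $d_1z$ and $d_2z$. It contains neither terminal.

### 5.1. Distributing the cost

A bad tile receives the following payments.

- **(B1)** It receives $M^2/2$ for each crossing of two frame edges, at least one of which belongs to it.
- **(B2)** It receives $M\omega(e)\ell(f)$ for each crossing of one of its light edges $e$ with a frame edge $f$.

A good tile receives the following payments.

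- **(G1)** It receives the full cost of each crossing of one of its spokes with one of its own frame edges.
- **(G2)** It receives $\omega(f)$ for each crossing of an edge $e$ of its ring with an active edge $f$, provided that $e$ is its belt or $f$ belongs to another tile.

**Lemma 6.** *The total payment is at most the cost of the drawing.*

*Proof.* We show that no crossing pays more than its cost. A crossing pays only tiles that contain one of its two edges.

*Two frame edges cross.* The tiles involved are bad. They receive at most $M^2$ in total, and the cost is at least $M^2$.

*Two light edges cross.* Only (G2) can apply. A light ring edge of a good tile is inactive, and (G2) requires the other edge $f$ to be active. So there is at most one payment. Its amount $\omega(f)$ is at most the cost.

*A light edge $e$ of a good tile crosses a frame edge $f$.* If $e$ is a spoke, then $f$ is in the same tile, and the only payment is the one under (G1). Otherwise $e$ is the belt, and its tile receives $\omega(f)$, which is the cost. No other payment is made: (B1) and (B2) do not apply, and $e$ is inactive.

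*A light edge $e$ of a bad tile crosses a frame edge $f$.* The tile of $e$ receives $M\omega(e)\ell(f)$, which is at most the cost. There is a second payment only if $f$ is an edge $d_jz$ of a good tile. Its amount is $\omega(e)$. In that case (2) gives $\omega(f)\ge M\ell(f)+1$, so the cost covers both payments. ∎

We now show that every tile receives at least $N$.

### 5.2. Bad tiles

**Lemma 7.** *Every bad tile receives more than $N$.*

*Proof.* Let $H_i$ be bad. If one of its frame edges crosses a frame edge, then (B1) pays it at least $M^2/2=45000>N$. Assume that this does not happen.

Let $L$ be the sum of $\omega(e)\ell(f)$ over all crossings of a light edge $e$ of $H_i$ with a frame edge $f$. Rule (B2) pays $H_i$ exactly $ML$. Since $131M=39300>N$, it suffices to show that $L\ge131$.

Divide the numbers of copies of the strands of types 1–4 by $M$. This gives twenty $s$–$t$ paths in $K$, listed with repetition, that use each frame edge $f$ exactly $\ell(f)$ times. Concatenate corresponding paths in the tiles other than $H_i$. We obtain paths $P_1,\dots,P_{20}$ from $t_i$ to $s_i$. Every frame edge $f$ outside $H_i$ lies on exactly $\ell(f)$ of them.

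Let $L_0$ be the part of $L$ that comes from the frame of $H_i$. Let $\lambda_r$ be the sum of $\omega(e)$ over all crossings of a light edge $e$ of $H_i$ with $P_r$. Then
$$L=L_0+\sum_{r=1}^{20}\lambda_r=\frac1{20}\sum_{r=1}^{20}\,(L_0+20\lambda_r). \tag{4}$$

The drawing of $P_r$ contains a simple arc $\rho_r$ from $t_i$ to $s_i$. This arc meets the frame of $H_i$ only at its ends. Use it as the auxiliary edge $st$, which has length $20$. Lemma 5 gives $L_0+20\lambda_r\ge130$. By (4), $L\ge130$.

Suppose that $L=130$. Then $L_0+20\lambda_r=130$ for every $r$. It follows that every crossing of a light edge of $H_i$ with $P_r$ lies on $\rho_r$, and that equality holds in Lemma 5. So the spokes and anchors of $H_i$ have the standard crossings with their own frame, and they do not cross $P_r$.

The paths $P_r$ cover all frame edges outside $H_i$. Hence $H_i$ is good, a contradiction. Since $L$ is an integer, $L\ge131$. ∎

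### 5.3. Good tiles

Number the strands of $H$ from $1$ to $w$. For each tile $H_q$ and each $r\le w$, we define a curve $\gamma_{q,r}$ from $s_q$ to $t_q$.

If $H_q$ is bad, or if strand $r$ has one of the types 1–5, let $\gamma_{q,r}$ follow the drawing of that strand.

Otherwise $H_q$ is good and the strand has type 6 or 7. Such a strand begins with $s\,y\,a_j\,x$ and ends with $d_j\,z\,p_j\,t$, for the same $j$. Because the tile is good, $a_jx$ crosses $d_jz$. Let $\gamma_{q,r}$ follow the strand until it reaches this crossing on $a_jx$. It then turns onto $d_jz$ and continues through $z$ and $p_j$ to $t$.

In all cases the following holds:

> $(*)$ The curve $\gamma_{q,r}$ is contained in the union of the active edges of strand $r$ of $H_q$.

**Lemma 8.** *Every good tile receives at least $N$.*

*Proof.* Let $H_i$ be good. Vertex names in this proof refer to $H_i$.

The spokes of $H_i$ have the same crossings with its frame as in $\mathcal D_0$, except that $xb_j$ may cross $ya_j$ instead of $a_jc_j$. Since $\omega(ya_j)\ge4M=\omega(a_jc_j)$, rule (G1) pays at least $h$. It remains to show that (G2) pays at least $w$.

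The frame of $H_i$ is embedded, so it lies in a closed disc $\Delta$ bounded by its rim. The vertex $a_1$ is in the interior of $\Delta$, and no spoke crosses the rim. Hence $x$ and all five spokes lie in $\Delta$. By $(*)$, every curve $\gamma_{i,r}$ lies in $\Delta$.

Within $\Delta$, the path $s\,y\,a_j\,c_j$ separates $b_j$ from $d_j$. The path $b_j\,u_j\,d_j$ crosses no frame edge. It therefore lies outside $\Delta$, except for its two ends.

Fix $r$. Let $\alpha=\gamma_{i,r}$. Let $\beta$ be the curve from $t$ to $s$ obtained by concatenating the curves $\gamma_{q,r}$ with $q\ne i$.

**Claim.** *Either $\alpha$ meets the belt of $H_i$, or $\beta$ meets the ring $\Gamma$ of $H_i$.*

Suppose that neither happens. Then $\alpha$ has positive distance from the belt. Perturb $\alpha$ slightly, keeping its ends fixed, to obtain a curve $\alpha'$ with these properties:

- it still avoids the belt;
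- apart from its ends, it lies in the interior of $\Delta$;
- it meets the path $d_1zd_2$ only in finitely many proper crossings.

The anchors meet $\Delta$ only at the rim vertices $b_j$ and $d_j$, so $\alpha'$ avoids them. The path $d_1zd_2$ separates $s$ from $t$ in $\Delta$, so $\alpha'$ crosses it an odd number of times. Thus the closed curve formed by $\alpha'$ and $\beta$ crosses the closed curve $\Gamma$ an odd number of times. This is impossible, since two closed curves in general position on the sphere cross an even number of times, whether or not they are simple. The claim follows.

The meeting point given by the claim is not a vertex. Indeed, no active edge is incident with $u_1$ or $u_2$, and no other tile contains a vertex of $\Gamma$. By $(*)$, the point is a crossing between an edge $e$ of $\Gamma$ and an active edge $f$ that lies on strand $r$ of its own tile. Moreover, $e$ is the belt or $f$ belongs to another tile. So this crossing pays $\omega(f)$ to $H_i$ under (G2).

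Choose one such crossing for each $r=1,\dots,w$. The edge $f$ lies on exactly $\omega(f)$ strands, so a crossing that pays $\omega(f)$ is chosen at most $\omega(f)$ times. Therefore (G2) pays $H_i$ at least $w$. In total $H_i$ receives at least $h+w=N$. ∎

## 6. Proofs of the theorems

*Proof of Theorem 2.* By Lemmas 6, 7 and 8, every drawing of $G_n$ has cost at least $Nn$. With Lemma 3, this gives $\operatorname{cr}(G_n)=Nn=39103\,n$. The bound on $\operatorname{cr}(G_n-e)$ follows from Lemma 4 and $m^2<10^9$. ∎

*Proof of Theorem 1.* Let $k$ be large and put
$$n=\left\lceil\frac{k-10^9}{39102}\right\rceil .$$
By Theorem 2, every edge $e$ of $G_n$ satisfies
$$\operatorname{cr}(G_n-e)\le39102\,(n-1)+10^9<k .$$
For sufficiently large $k$, we also have
$$\operatorname{cr}(G_n)=39103\,n\ \ge\ \Bigl(1+\frac1{39102}\Bigr)(k-10^9)\ \ge\ \Bigl(1+\frac1{40000}\Bigr)k .$$
Thus $G_n$ is $k$-crossing-critical. It is 2-connected and has maximum degree $2w=12026$.

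Let $G$ be obtained by subdividing every edge of the multigraph $G_n$ once. Then $G$ is simple and 2-connected, and it has the same maximum degree and crossing number as $G_n$. Deleting an edge of $G$ leaves a subdivision of some $G_n-e$ together with one pendant edge. This graph has crossing number $\operatorname{cr}(G_n-e)<k$. Hence $G$ has all the required properties. ∎

## 7. Remaining questions

Theorem 2 and the upper bound of [5] give
$$1+\frac1{39102}\ \le\ \liminf_{k\to\infty}\frac{g(k)}k\ \le\ \limsup_{k\to\infty}\frac{g(k)}k\ \le\ \frac32 .$$
We have not optimized the lower bound, and the best constant remains unknown. Our examples have vertex cuts of size two, and their simple versions have vertices of degree two. We do not know whether a linear excess also occurs among simple 3-connected graphs.
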